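\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}{\mathrm{cl}}

\title{P\'olya's inequality for the magnetic Dirichlet Laplacian in three dimensions: strong fields and the sharp excess factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet Laplacian with a constant magnetic field of strength $B$ on an arbitrary open set $\Omega\subset\R^3$ of finite measure. First, we prove the magnetic version of P\'olya's conjecture for all energies $\lambda\le 2B$: the eigenvalue counting function is bounded by $|\Omega|$ times the integrated density of states. Second, we show that for all $B$ and $\lambda$ the counting function is at most $2/\sqrt3$ times the Weyl term, and that this factor is optimal for every $\Omega$. We also determine the optimal factors for Riesz means of small order.
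\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a non-empty open set of finite measure. We write points of $\R^3$ as $x=(y,t)$ with $y\in\R^2$ and $t\in\R$. The vector potential
\[
A(y,t)=\frac B2(-y_2,\,y_1,\,0),\qquad B\ge0,
\]
generates a constant magnetic field of strength $B$ along the $t$-axis. Up to a rotation and a change of gauge, every constant field is of this form. The magnetic Dirichlet Laplacian $H_B^\Omega$ is the operator in $L^2(\Omega)$ associated with the closure of the form
\[
a[u]=\int_\Omega|(-i\nabla+A)u|^2\dd x,\qquad u\in C_0^\infty(\Omega).
\]
Its spectrum consists of eigenvalues $0<\lambda_1(\Omega,B)\le\lambda_2(\Omega,B)\le\dots$, repeated according to multiplicity. Let $N(H_B^\Omega,\lambda)$ be the number of eigenvalues strictly below $\lambda$. For $\gamma>0$ the Riesz means are
\begin{equation}\label{eq:riesz}
\tr(H_B^\Omega-\lambda)_-^\gamma=\sum_n(\lambda-\lambda_n(\Omega,B))_+^\gamma
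=\gamma\int_0^\lambda(\lambda-\mu)^{\gamma-1}N(H_B^\Omega,\mu)\dd\mu ,
\end{equation}
and for $\gamma=0$ the left-hand side stands for $N(H_B^\Omega,\lambda)$.

For fixed $B$, Weyl's law in dimension $d$ says that
\[
\tr(H_B^\Omega-\lambda)_-^\gamma=L^{\cl}_{\gamma,d}|\Omega|\lambda^{\gamma+d/2}(1+o(1))\quad\text{as }\lambda\to\infty,
\qquad L^{\cl}_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+1+d/2)} .
\]
In particular $L^{\cl}_{0,3}=1/(6\pi^2)$. P\'olya conjectured that for $B=0$ and $\gamma=0$ the leading term is an upper bound, and he proved this for tiling domains \cite{Polya}. The conjecture has since been confirmed for balls by Filonov, Levitin, Polterovich and Sher \cite{FLPS} and for simply connected planar domains by Tang and Wang \cite{TW}. For general domains it is open; see Speciel \cite{Speciel} for recent progress in the plane. For $\gamma\ge1$ the corresponding bound holds on all domains by the work of Berezin \cite{Berezin} and Li and Yau \cite{LY}.

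With a magnetic field, the Weyl term remains an upper bound if $\gamma\ge3/2$, as shown by Laptev and Weidl \cite{LW}. Erd\H{o}s, Loss and Vougalter \cite{ELV} reached $\gamma\ge1$ for constant fields. For smaller $\gamma$ one asks for the least \emph{excess factor} $C$ such that
\begin{equation}\label{eq:excess}
\tr(H_B^\Omega-\lambda)_-^\gamma\le C\,L^{\cl}_{\gamma,d}|\Omega|\lambda^{\gamma+d/2}\qquad\text{for all } B\ge0,\ \lambda>0 .
\end{equation}
In the plane, Frank, Loss and Weidl \cite{FLW} showed that the answer is $R_\gamma$, where
\[
R_0=2,\qquad R_\gamma=2\Big(\frac{\gamma}{\gamma+1}\Big)^\gamma\quad\text{for }0<\gamma\le1 .
\]
Frank \cite{Frank} proved that these factors are optimal on each individual domain. Baur and Weidl \cite{BW} recovered this from an analysis of the disk in strong fields, and Baur \cite{Baur} has obtained exact eigenvalue counts for the disk at the Landau levels.

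The planar answer rests on a coincidence: the elementary passage from $\gamma=1$ to $\gamma<1$ loses nothing when almost all eigenvalues involved sit at one Landau level. In three dimensions, free motion along the field spreads each Landau level into a band, and the same passage is lossy. For $\gamma=0$ it gives $C\le(5/3)^{3/2}\approx2.15$. On the other hand, the density of states, whose three-dimensional form is also discussed in \cite{FLW}, only forces $C\ge R_{\gamma+1/2}$ for $\gamma\le1/2$. For $\gamma=0$ this is $2/\sqrt3\approx1.155$. To our knowledge, the optimal factor for general domains in $\R^3$ has not been determined for any $\gamma<1$.

We close this gap for the counting function. Our first result (Theorem \ref{thm:strong}) is P\'olya's inequality in its magnetic form, without any excess factor, for all domains and all $\lambda\le2B$. Our second result (Theorem \ref{thm:sharp}) is that the optimal factor in \eqref{eq:excess} for $d=3$ and $\gamma=0$ equals $2/\sqrt3$, on every domain. Our third result (Theorem \ref{thm:weak}) shows that this value can only be approached in strong fields, and that the optimal factor is $R_{\gamma+1/2}$ for all sufficiently small $\gamma$.

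The proofs treat $t$ as a time variable and the eigenvalue problem as a system of ordinary differential equations, in the spirit of the lifting argument of \cite{LW}. The system is analysed with the matrix Pr\"ufer transformation of Barrett \cite{Barrett} and Reid \cite{Reid}. Monotone eigenphases of a unitary family, controlled by a trace, are also the central tool in \cite{TW}, where they arise from transport along a planar boundary curve. Here we apply one fixed function of the Landau Hamiltonian to all cross-sections of $\Omega$. Since this operator does not depend on $t$, no assumption on the shape, topology or regularity of the cross-sections is needed.

In Section \ref{sec:results} we fix notation and state the results. Sections \ref{sec:strong}, \ref{sec:sharp} and \ref{sec:weak} contain the proofs of the three theorems.

\section{Preliminaries and statement of results}\label{sec:results}

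\subsection{The Landau Hamiltonian}

Let $\Pi_j=-i\partial_{y_j}+A_j$ for $j=1,2$, and let $h_B=\Pi_1^2+\Pi_2^2$ be the Landau Hamiltonian in $L^2(\R^2)$. For $B>0$ its spectrum consists of the levels $(2j+1)B$, $j\in\mathbb N_0$. The kernel of each spectral projection equals $B/(2\pi)$ on the diagonal. For a bounded, compactly supported Borel function $f$ on $[0,\infty)$ we put
\[
\rho_B[f]=\frac B{2\pi}\sum_{j=0}^\infty f((2j+1)B)\quad\text{if }B>0,\qquad
\rho_0[f]=\frac1{4\pi}\int_0^\infty f(s)\dd s .
\]
If $f\ge0$ and $E\subset\R^2$ is measurable, we have the Hilbert--Schmidt identity
\begin{equation}\label{eq:HS}
\|f(h_B)^{1/2}\one_E\|_{\mathrm{HS}}^2=|E|\,\rho_B[f].
\end{equation}
If exactly $n$ Landau levels lie below $\mu$, then
\begin{equation}\label{eq:midpoint}
\rho_B[(\mu-\cdot)_+]=\frac{B}{2\pi}(n\mu-n^2B)=\frac{\mu^2-(\mu-2nB)^2}{8\pi}\le\frac{\mu^2}{8\pi}.
\end{equation}
The final inequality also holds for $B=0$, with equality.

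\subsection{P\'olya's inequality in strong fields}

The integrated density of states of $(-i\nabla+A)^2$ in $\R^3$ is
\[
\mathfrak B(B,\lambda)=\frac B{2\pi^2}\sum_{j=0}^\infty\big(\lambda-(2j+1)B\big)_+^{1/2}.
\]
The magnetic analogue of P\'olya's conjecture is the inequality $N(H_B^\Omega,\lambda)\le|\Omega|\,\mathfrak B(B,\lambda)$. P\'olya's argument gives it for tiling domains, see \cite{FLW}. We prove it for all domains in the range $\lambda\le2B$.

\begin{theorem}\label{thm:strong}
Let $\Omega\subset\R^3$ be open and of finite measure. For all $B\ge0$, $\lambda>0$ and $\beta>0$,
\begin{equation}\label{eq:general}
N(H_B^\Omega,\lambda)\le\frac{|\Omega|}{2\pi\beta}\,\rho_B\big[(\lambda+\beta^2-\cdot)_+\big].
\end{equation}
In particular, if $\lambda\le2B$, then
\begin{equation}\label{eq:strong}
N(H_B^\Omega,\lambda)\le|\Omega|\,\mathfrak B(B,\lambda)=\frac{|\Omega|B}{2\pi^2}\,(\lambda-B)_+^{1/2}.
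\end{equation}
\end{theorem}

In terms of eigenvalues, \eqref{eq:strong} reads
\[
\lambda_n(\Omega,B)\ge\min\Big\{2B,\ B+\Big(\frac{2\pi^2n}{B|\Omega|}\Big)^2\Big\},\qquad n\in\mathbb N,\ B>0 .
\]
By Lemma \ref{lem:lower} below, \eqref{eq:strong} is asymptotically an equality on every domain as $B\to\infty$ with $\lambda/B\in(1,2]$ fixed.

\subsection{Sharp excess factors}

\begin{theorem}\label{thm:sharp}
Let $\Omega\subset\R^3$ be open and of finite measure. For all $B\ge0$ and $\lambda>0$,
\begin{equation}\label{eq:sharp}
N(H_B^\Omega,\lambda)\le\frac2{\sqrt3}\,\frac{|\Omega|\lambda^{3/2}}{6\pi^2}.
\end{equation}
Equivalently,
\[
\lambda_n(\Omega,B)\ge\Big(\frac34\Big)^{1/3}\Big(\frac{6\pi^2n}{|\Omega|}\Big)^{2/3},\qquad n\in\mathbb N .
\]
The constant is optimal for every $\Omega$. More precisely,
\begin{equation}\label{eq:limit}
\lim_{B\to\infty}\ \inf_{n\in\mathbb N}\ \lambda_n(\Omega,B)\Big(\frac{6\pi^2n}{|\Omega|}\Big)^{-2/3}=\Big(\frac34\Big)^{1/3}.
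\end{equation}
\end{theorem}

Thus a constant magnetic field can push eigenvalues down to $(3/4)^{1/3}\approx0.9086$ times P\'olya's bound, and no further. The corresponding number in the plane is $1/2$. For Riesz means, Theorem \ref{thm:strong} has the following consequence.

\begin{corollary}\label{cor:riesz}
Let $\Omega\subset\R^3$ be open and of finite measure, and let $0\le\gamma\le1/2$. If $0<\lambda\le2B$, then
\begin{equation}\label{eq:rieszbound}
\tr(H_B^\Omega-\lambda)_-^\gamma\le R_{\gamma+1/2}\,L^{\cl}_{\gamma,3}\,|\Omega|\,\lambda^{\gamma+3/2}.
\end{equation}
The quotient of the two sides tends to $1$ as $B\to\infty$ with $\lambda=(\gamma+3/2)B$.
\end{corollary}

The last theorem improves \eqref{eq:sharp} outside the strong field regime. For small $\gamma$, this removes the restriction $\lambda\le2B$ from the corollary.

\begin{theorem}\label{thm:weak}
There are absolute constants $\delta>0$ and $\gamma_0>0$ such that the following holds for every open set $\Omega\subset\R^3$ of finite measure.
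\begin{enumerate}
\item[(a)] If $\lambda>0$ and $0\le 2B\le\lambda$, then
\[
N(H_B^\Omega,\lambda)\le\Big(\frac2{\sqrt3}-\delta\Big)\frac{|\Omega|\lambda^{3/2}}{6\pi^2}.
\]
\item[(b)] If $0\le\gamma\le\gamma_0$, then \eqref{eq:rieszbound} holds for all $B\ge0$ and $\lambda>0$. Hence $R_{\gamma+1/2}$ is the optimal excess factor on $\Omega$.
\end{enumerate}
\end{theorem}

The constants $\delta$ and $\gamma_0$ come from a compactness argument and are not explicit. We do not determine the optimal factor for $\gamma_0<\gamma<1$, and we do not prove the magnetic P\'olya inequality for $\lambda>2B$. Letting $B\to0$ in the latter would give P\'olya's original conjecture in $\R^3$.

\section{Proof of Theorem \ref{thm:strong}}\label{sec:strong}

We first prove a counting estimate for systems of ordinary differential equations and extend it to Hilbert space valued functions. We then apply it to the cross-sections of $\Omega$. Throughout, $I=[t_0,t_1]$ is a compact interval, and inner products are linear in the second argument.

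\subsection{A counting estimate in one dimension}

The first lemma belongs to the oscillation theory of \cite{Barrett,Reid}. We include a proof of the form that we need.

\begin{lemma}\label{lem:prufer}
Let $U$ be a measurable function on $I$ with values in the Hermitian $m\times m$ matrices, such that $c\le U(t)\le c^{-1}$ for some $c>0$. Suppose that
\[
\int_I\langle\psi',U^{-1}\psi'\rangle\dd t<\int_I\langle\psi,U\psi\rangle\dd t
\]
for all $\psi\ne0$ in an $N$-dimensional subspace of $H_0^1(I;\mathbb C^m)$. Then
\[
N\le\frac1\pi\int_I\tr U\dd t .
\]
\end{lemma}

\begin{proof}
Equip $L^2(I;\mathbb C^m)$ with the norm $(\int_I\langle\psi,U\psi\rangle\dd t)^{1/2}$. In this space the form $\int_I\langle\psi',U^{-1}\psi'\rangle\dd t$ on $H_0^1$ defines a positive operator with compact resolvent. Write its eigenvalues as $s_1^2\le s_2^2\le\dots$ with $s_j>0$. By the min-max principle, $s_N<1$.

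For $s\in\R$ let $W_s$ be the solution of $W_s'=isUW_s$ with $W_s(t_0)=1$. The matrices $W_s(t)$ are unitary and depend analytically on $s$. Put
\[
M(s)=W_{-s}(t_1)^{-1}W_s(t_1).
\]
Let $\psi$ be an eigenfunction with eigenvalue $s^2$, $s>0$, and set $\varphi=s^{-1}U^{-1}\psi'$. The eigenvalue equation says that $\varphi$ is absolutely continuous and that
\[
\psi'=sU\varphi,\qquad\varphi'=-sU\psi .
\]
Since $\psi(t_0)=0$, it follows that $(\varphi\pm i\psi)(t)=W_{\pm s}(t)v$ with $v=\varphi(t_0)$. The condition $\psi(t_1)=0$ now gives $M(s)v=v$, and $v$ determines $\psi$. Therefore the multiplicity of $s^2$ is at most $\dim\ker(M(s)-1)$.

Variation of constants yields
\[
\partial_sW_s(t_1)=iW_s(t_1)K(s),\qquad K(s)=\int_IW_s(t)^*U(t)W_s(t)\dd t .
\]
Consequently,
\[
-iM(s)^*\partial_sM(s)=M(s)^*K(-s)M(s)+K(s).
\]
This matrix is positive definite, and its trace equals $2\int_I\tr U\dd t$.

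The family $M(s)$ is unitary and analytic, and $M(0)=1$. We apply Rellich's theorem \cite[Chapter II, \S6]{Kato} locally to a Cayley transform. It shows that the eigenvalues of $M(s)$ can be written as $e^{i\theta_k(s)}$, $k=1,\dots,m$, with analytic functions $\theta_k$ satisfying $\theta_k(0)=0$, and that locally there are analytic orthonormal eigenvectors $v_k(s)$. First order perturbation theory gives
\[
\theta_k'=\langle v_k,-iM^*(\partial_sM)v_k\rangle>0,\qquad\sum_{k=1}^m\theta_k'=2\int_I\tr U\dd t .
\]
Thus $\theta_k$ takes values in $2\pi\mathbb Z$ at no more than $\theta_k(1)/(2\pi)$ points of $(0,1)$. We conclude that
\[
N\le\sum_{0<s<1}\dim\ker(M(s)-1)\le\sum_{k=1}^m\frac{\theta_k(1)}{2\pi}=\frac1\pi\int_I\tr U\dd t .\qedhere
\]
\end{proof}

The next version allows the coefficient to be degenerate and infinite-dimensional.

\begin{lemma}\label{lem:hilbert}
Let $\mathcal H$ be a separable Hilbert space, and let $\Gamma$ be a bounded, weakly measurable function on $I$ with values in the bounded operators on $\mathcal H$. For $w\in L^2(I;\mathcal H)$ put $\psi_w(t)=\int_{t_0}^t\Gamma(\tau)w(\tau)\dd\tau$. Suppose that all $w\neq0$ in an $N$-dimensional subspace $\mathcal W\subset L^2(I;\mathcal H)$ satisfy
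\[
\psi_w(t_1)=0\qquad\text{and}\qquad\int_I\|w\|^2\dd t<\int_I\|\Gamma^*\psi_w\|^2\dd t .
\]
Then
\[
N\le\frac1\pi\int_I\|\Gamma(t)\|_{\mathrm{HS}}^2\dd t .
\]
\end{lemma}

\begin{proof}
Let $P_m$ be orthogonal projections of finite rank which converge strongly to the identity. By dominated convergence, $\Gamma^*P_m\psi_w\to\Gamma^*\psi_w$ in $L^2(I;\mathcal H)$ for each $w$. Since $\mathcal W$ is finite-dimensional, we can fix $P=P_m$ such that
\[
\int_I\|w\|^2\dd t<\int_I\|\Gamma^*P\psi_w\|^2\dd t\qquad\text{for all }w\in\mathcal W\setminus\{0\}.
\]
In particular, the map $w\mapsto P\psi_w$ is injective on $\mathcal W$.

For $\varepsilon>0$ consider $U=P\Gamma\Gamma^*P+\varepsilon$ on the range of $P$. Every bounded operator $X$ satisfies $X^*(XX^*+\varepsilon)^{-1}X\le1$. Taking $X=P\Gamma(t)$ and $\psi=P\psi_w$, so that $\psi'=Xw$, we get for almost every $t$
\[
\langle\psi',U^{-1}\psi'\rangle\le\|w\|^2,\qquad\langle\psi,U\psi\rangle\ge\|\Gamma^*P\psi_w\|^2 .
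\]
Hence Lemma \ref{lem:prufer} applies. Since $\tr U\le\|\Gamma\|_{\mathrm{HS}}^2+\varepsilon\operatorname{rank}P$, the claim follows as $\varepsilon\to0$.
\end{proof}

\subsection{Reduction to an inequality in the plane}

\begin{proposition}\label{prop:slice}
Let $B\ge0$ and $\lambda>0$, and let $f\ge0$ be a bounded, compactly supported Borel function. Suppose that
\begin{equation}\label{eq:slice}
\|\one_Ef(h_B)u\|^2\ge\langle u,(\lambda-h_B)u\rangle
\end{equation}
for all open sets $E\subset\R^2$ and all $u\in C_0^\infty(E)$. Then every open set $\Omega\subset\R^3$ of finite measure satisfies
\[
N(H_B^\Omega,\lambda)\le\frac{|\Omega|}{\pi}\,\rho_B[f].
\]
\end{proposition}

\begin{proof}
Let $N=N(H_B^\Omega,\lambda)$. Since $C_0^\infty(\Omega)$ is a form core, it contains an $N$-dimensional subspace $V$ such that $a[u]<\lambda\|u\|^2$ for all $u\in V\setminus\{0\}$. Choose $I$ so that all elements of $V$ are supported in $\R^2\times(t_0,t_1)$.

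Let $\Omega_t=\{y\in\R^2:(y,t)\in\Omega\}$ and $u(t)=u(\cdot,t)$. Both $u(t)$ and $w(t)=\partial_tu(t)$ belong to $C_0^\infty(\Omega_t)$. The inequality $a[u]<\lambda\|u\|^2$ can be written as
\begin{equation}\label{eq:formsplit}
\int_I\|w(t)\|^2\dd t<\int_I\langle u(t),(\lambda-h_B)u(t)\rangle\dd t .
\end{equation}

We apply Lemma \ref{lem:hilbert} with
\[
\mathcal H=L^2(\R^2),\qquad g=f(h_B)^{1/2},\qquad\Gamma(t)=g\one_{\Omega_t},\qquad\mathcal W=\{\partial_tu:u\in V\}.
\]
The space $\mathcal W$ has dimension $N$. Because $w(t)$ is supported in $\Omega_t$, we have $\Gamma(t)w(t)=gw(t)$. Because $g$ does not depend on $t$, this integrates to $\psi_w(t)=gu(t)$. Therefore
\[
\psi_w(t_1)=0,\qquad\Gamma(t)^*\psi_w(t)=\one_{\Omega_t}f(h_B)u(t).
\]
By \eqref{eq:slice} and \eqref{eq:formsplit}, the hypothesis of the lemma is satisfied. Finally, \eqref{eq:HS} gives
\[
\int_I\|\Gamma(t)\|_{\mathrm{HS}}^2\dd t=\rho_B[f]\int_I|\Omega_t|\dd t\le|\Omega|\,\rho_B[f].\qedhere
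\]
\end{proof}

\subsection{Conclusion of the proof}

Let $\beta>0$ and choose
\[
f(s)=\frac{(\lambda+\beta^2-s)_+}{2\beta}.
\]
This is the positive part of the tangent to $\sqrt{\lambda-s}$ at the point where the square root equals $\beta$. For $u\in C_0^\infty(E)$ we have $\one_Eu=u$. Expanding $\|\one_Ef(h_B)u-\beta u\|^2\ge0$, we find
\[
\|\one_Ef(h_B)u\|^2\ge2\beta\langle u,f(h_B)u\rangle-\beta^2\|u\|^2\ge\langle u,(\lambda-h_B)u\rangle .
\]
So \eqref{eq:slice} holds, and Proposition \ref{prop:slice} yields \eqref{eq:general}.

If $\lambda\le B$, then $N(H_B^\Omega,\lambda)=0$, because $h_B\ge B$. If $B<\lambda\le2B$, we take $\beta^2=\lambda-B$. Then $\lambda+\beta^2=2\lambda-B\le3B$, so only the lowest Landau level contributes to \eqref{eq:general}. We obtain
\[
N(H_B^\Omega,\lambda)\le\frac{|\Omega|}{2\pi\sqrt{\lambda-B}}\cdot\frac B{2\pi}\cdot2(\lambda-B)=\frac{|\Omega|B}{2\pi^2}\sqrt{\lambda-B},
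\]
which is \eqref{eq:strong}. \qed

\begin{remark}
Proposition \ref{prop:slice} uses nothing about $h_B$ except \eqref{eq:HS}. The proof therefore applies unchanged to a constant field in $\R^{2m+1}$ with frequencies $B_1,\dots,B_m>0$. With $\Sigma=B_1+\dots+B_m$, it gives the magnetic P\'olya inequality
\[
N(H^\Omega,\lambda)\le\frac{|\Omega|}\pi\,(\lambda-\Sigma)_+^{1/2}\prod_{j=1}^m\frac{B_j}{2\pi}\qquad\text{for }\lambda\le\Sigma+\min_jB_j .
\]
\end{remark}

\section{Proof of Theorem \ref{thm:sharp} and Corollary \ref{cor:riesz}}\label{sec:sharp}

\subsection{The upper bound}

We insert \eqref{eq:midpoint} into \eqref{eq:general} and choose $\beta^2=\lambda/3$. This gives
\[
N(H_B^\Omega,\lambda)\le|\Omega|\,\frac{(\lambda+\beta^2)^2}{16\pi^2\beta}=\frac{\sqrt3}{9\pi^2}\,|\Omega|\lambda^{3/2},
\]
which is \eqref{eq:sharp}. The bound on $\lambda_n(\Omega,B)$ follows by letting $\lambda\searrow\lambda_n(\Omega,B)$.

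\subsection{Sharpness}

The following lower bound is a form of the well-known strong field asymptotics. We prove it by the strategy of \cite{BW}, with cylinders in place of disks.

\begin{lemma}\label{lem:lower}
Let $\Omega\subset\R^3$ be open and of finite measure, and let $\kappa>1$. Then
\[
\liminf_{B\to\infty}B^{-3/2}N(H_B^\Omega,\kappa B)\ge\frac{|\Omega|}{2\pi^2}\sqrt{\kappa-1}.
\]
\end{lemma}

\begin{proof}
First let $\Omega=D_R\times(0,\ell)$, where $D_R$ is the disk of radius $R$ centered at the origin. Fix $0<q<1$ and a real radial function $\chi\in C_0^\infty(D_R)$ with $\chi=1$ on $D_{qR}$. In polar coordinates, the normalized functions
\[
\varphi_l=c_l\,r^le^{-il\vartheta}e^{-Br^2/4},\qquad l\in\mathbb N_0,
\]
satisfy $h_B\varphi_l=B\varphi_l$. With respect to $|\varphi_l|^2\dd y$, the variable $s=Br^2/2$ has the density $s^le^{-s}/l!$. Its mean and variance are both $l+1$. If $l+1\le q^3BR^2/2$, Chebyshev's inequality gives
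\[
\int_{r>qR}|\varphi_l|^2\dd y\le\frac{2q^3}{(q^2-q^3)^2BR^2}\le\frac12
\]
for large $B$. For such $l$ we have $\|\chi\varphi_l\|^2\ge1/2$, and with $C=2\|\nabla\chi\|_\infty^2$ we get
\[
\langle\chi\varphi_l,h_B\chi\varphi_l\rangle=B\|\chi\varphi_l\|^2+\int_{\R^2}|\nabla\chi|^2|\varphi_l|^2\dd y\le(B+C)\|\chi\varphi_l\|^2 .
\]

The functions $\chi(y)\varphi_l(y)\sin(\pi kt/\ell)$, $k\in\mathbb N$, lie in the form domain. They are mutually orthogonal in $L^2(\Omega)$ and with respect to the form $a$. Their Rayleigh quotients are at most $B+C+\pi^2k^2/\ell^2$. Counting those for which this number is less than $\kappa B$, we obtain
\[
N(H_B^\Omega,\kappa B)\ge\frac{q^3BR^2}2\cdot\frac\ell\pi\sqrt{(\kappa-1)B}\;(1+o(1)).
\]
Letting $q\to1$ proves the claim for this cylinder. It then holds for all its translates, since a translation changes $A$ only by a gradient.

Now let $\Omega$ be arbitrary. The balls of the norm $\max\{|y|,|t|\}$ are cylinders of the above type. By Vitali's theorem, $\Omega$ contains finitely many disjoint such cylinders $Z_i$ whose total volume is as close to $|\Omega|$ as we wish. The min-max principle gives $N(H_B^\Omega,\lambda)\ge\sum_iN(H_B^{Z_i},\lambda)$, and the claim follows.
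\end{proof}

With $b=B/\lambda\in[1/2,1]$, the quotient of the right-hand side of \eqref{eq:strong} and the Weyl term is
\begin{equation}\label{eq:quotient}
\frac{B\sqrt{\lambda-B}/(2\pi^2)}{\lambda^{3/2}/(6\pi^2)}=3b\sqrt{1-b}.
\end{equation}
At $b=2/3$ this equals $2/\sqrt3$. Hence Lemma \ref{lem:lower} shows that the index $n=N(H_B^\Omega,3B/2)$ satisfies
\[
\frac{6\pi^2n}{|\Omega|}\ge\Big(\frac2{\sqrt3}-o(1)\Big)\Big(\frac{3B}2\Big)^{3/2}\qquad\text{as }B\to\infty .
\]
Since $\lambda_n(\Omega,B)<3B/2$, the upper limit in \eqref{eq:limit} is at most $(3/4)^{1/3}$. The opposite inequality is \eqref{eq:sharp}. This proves Theorem \ref{thm:sharp}. \qed

\subsection{Proof of Corollary \ref{cor:riesz}}

For $\lambda\le B$ there is nothing to prove. Let $B<\lambda\le2B$ and $b=B/\lambda$. We insert \eqref{eq:strong} into \eqref{eq:riesz} and evaluate the resulting beta integral. This gives
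\begin{equation}\label{eq:beta}
\frac{\tr(H_B^\Omega-\lambda)_-^\gamma}{L^{\cl}_{\gamma,3}|\Omega|\lambda^{\gamma+3/2}}\le(2\gamma+3)\,b\,(1-b)^{\gamma+1/2},
\end{equation}
which for $\gamma=0$ is \eqref{eq:quotient}. By Lemma \ref{lem:lower} and Fatou's lemma, the left-hand side converges to the right-hand side as $B\to\infty$ with $b$ fixed. The right-hand side is maximal at $b=1/(\gamma+3/2)$, where it equals $R_{\gamma+1/2}$. This value of $b$ lies in $[1/2,1)$ because $\gamma\le1/2$. \qed

\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

In Section \ref{sec:strong} we discarded two non-negative terms. We now show that a function supported in $E$ for which both terms are small must be concentrated near a single energy. This lets us lower $f$ at other energies.

By scaling, $N(H_B^\Omega,\lambda)=N(H_{B/\lambda}^{\sqrt\lambda\,\Omega},1)$. In the proof of part (a) we may therefore assume that $\lambda=1$ and $0\le B\le1/2$. All constants below are uniform in $B$. We write
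\[
h=h_B,\qquad F=(\tfrac43-h)_+,\qquad P=\one_{[0,1/2]}(h),\qquad P'=\one_{[0,2]}(h).
\]
For $E\subset\R^2$ open and $u\in C_0^\infty(E)$, the sum of the two discarded terms is
\[
\sigma(u)=\langle u,(h-\tfrac43)_+u\rangle+\tfrac34\|\one_E(F-\tfrac23)u\|^2 .
\]
By the spectral theorem,
\begin{equation}\label{eq:tail}
\|u-P'u\|^2\le\tfrac32\,\sigma(u).
\end{equation}

\subsection{A stability estimate}

The first lemma is a quantitative form of the locality of $h$.

\begin{lemma}\label{lem:local}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that for all $v$ in the range of $P'$, the function $r=(h-\frac23)v$ satisfies
\[
\|r\|^2\le\varepsilon\|v\|^2+C_\varepsilon\int_{\R^2}|v||r|\dd y .
\]
\end{lemma}

\begin{proof}
For a square $Q$, let $\|v\|_{B,Q}^2$ be the sum of $\|\Pi_{j_1}\cdots\Pi_{j_k}v\|_{L^2(Q)}^2$ over $0\le k\le3$ and $j_1,\dots,j_k\in\{1,2\}$. If $Q$ is the unit square centered at the origin, this norm is equivalent to the norm of $H^3(Q)$, uniformly in $B$. We claim that for all $v\in H^3(Q)$, with $r=(h-\frac23)v$,
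\begin{equation}\label{eq:localQ}
\|r\|_{L^2(Q)}^2\le\varepsilon\|v\|_{B,Q}^2+C_\varepsilon\int_Q|v||r|\dd y .
\end{equation}

Otherwise there are $B_n\in[0,1/2]$ and $v_n$ with $\|v_n\|_{B_n,Q}=1$ and
\[
\|r_n\|^2_{L^2(Q)}>\varepsilon+n\int_Q|v_n||r_n|\dd y .
\]
Along a subsequence, $B_n\to B$ and $v_n\to v$ in $H^2(Q)$. Then $r_n\to r=(h_B-\frac23)v$ in $L^2(Q)$. We obtain $\|r\|^2_{L^2(Q)}\ge\varepsilon$ and $|v||r|=0$ almost everywhere. However, the first and second derivatives of an $H^2$ function vanish almost everywhere on its zero set, by two applications of \cite[Lemma 7.7]{GT}. So $r=0$ almost everywhere on $\{v=0\}$ as well as on its complement. This is a contradiction.

Magnetic translations carry \eqref{eq:localQ} to every unit square, and we sum over a tiling of $\R^2$. It remains to bound $\sum_Q\|v\|_{B,Q}^2$ for $v$ in the range of $P'$. The ladder operators $\Pi_1\pm i\Pi_2$ shift the spectrum of $h$ by $2B\le1$, and $\|\Pi_jv\|^2\le\langle v,hv\rangle$. Hence $\Pi_j$ maps the range of $\one_{[0,\Lambda]}(h)$ into the range of $\one_{[0,\Lambda+1]}(h)$, with norm at most $\sqrt\Lambda$. It follows that $\sum_Q\|v\|_{B,Q}^2\le C\|v\|^2$ with an absolute constant $C$. Replacing $\varepsilon$ by $\varepsilon/C$ completes the proof.
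\end{proof}

\begin{lemma}\label{lem:stability}
There is an absolute constant $C_*$ such that for all open sets $E\subset\R^2$ and all $u\in C_0^\infty(E)$,
\[
\|Pu\|^2\le\tfrac1{30}\|u\|^2+C_*\,\sigma(u).
\]
\end{lemma}

\begin{proof}
Put $\sigma=\sigma(u)$, $v=P'u$ and $r=(h-\frac23)v$. The spectral theorem gives $\|Pu\|\le6\|r\|$ and $\|r\|\le\frac43\|u\|$. Moreover, $(F-\frac23)u+r=\phi(h)u$, where
\[
\phi(s)=\begin{cases}0,&s\le\frac43,\\ s-\frac43,&\frac43<s\le2,\\ -\frac23,&s>2.\end{cases}
\]
Since $\phi(s)^2\le\frac23(s-\frac43)_+$, we get
\[
\|\one_Er\|\le\|\one_E(F-\tfrac23)u\|+\|\phi(h)u\|\le\Big(\sqrt{\tfrac43}+\sqrt{\tfrac23}\Big)\sqrt\sigma\le2\sqrt\sigma .
\]
Outside $E$ we have $v=v-u$. Together with \eqref{eq:tail}, this yields
\[
\int_{\R^2}|v||r|\dd y\le\|v\|\,\|\one_Er\|+\|u-v\|\,\|r\|\le4\sqrt\sigma\,\|u\| .
\]
By Lemma \ref{lem:local}, for every $\varepsilon>0$,
\[
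\|Pu\|^2\le36\big(\varepsilon\|u\|^2+4C_\varepsilon\sqrt\sigma\,\|u\|\big)\le72\,\varepsilon\|u\|^2+144\,\varepsilon^{-1}C_\varepsilon^2\,\sigma .
\]
It remains to choose $72\,\varepsilon=1/30$.
\end{proof}

\subsection{Proof of part (a)}

Fix $0<\varepsilon\le1/30$ with $\varepsilon(C_*+\frac1{10})\le\frac12$, and put
\[
K=\tfrac1{15}P'-P,\qquad G=F+\varepsilon K .
\]
Then $\|K\|\le1$. Also $G\ge0$, because $F\ge5/6$ on the range of $P$. We verify \eqref{eq:slice} for $\lambda=1$ and $f(h)=\frac{\sqrt3}2G$.

Let $u\in C_0^\infty(E)$. Using $\one_Eu=u$ and $F=\frac43-h+(h-\frac43)_+$, we compute
\begin{align*}
\tfrac34\|\one_EGu\|^2-\langle u,(1-h)u\rangle
&=\tfrac34\|\one_E(G-\tfrac23)u\|^2+\langle u,(h-\tfrac43)_+u\rangle+\varepsilon\langle u,Ku\rangle\\
&\ge\tfrac12\sigma(u)-\varepsilon^2\|u\|^2+\varepsilon\langle u,Ku\rangle .
\end{align*}
In the last step we used $\|x+x'\|^2\ge\frac12\|x\|^2-\|x'\|^2$. By \eqref{eq:tail} and Lemma \ref{lem:stability},
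\[
\langle u,Ku\rangle\ge\tfrac1{30}\|u\|^2-\big(C_*+\tfrac1{10}\big)\sigma(u).
\]
Our choice of $\varepsilon$ now shows that \eqref{eq:slice} holds.

Next we estimate $\rho_B[f]$. Let $B>0$, and let $n$ and $n'$ be the numbers of Landau levels in $[0,1/2]$ and in $[0,2]$, respectively. We have $n\ge1$ and $(2n+1)B>1/2$, so $nB\ge1/6$. We also have $(2n'-1)B\le2$, so $n'B\le5/4$. Thus
\[
\rho_B[\one_{[0,1/2]}]\ge\frac1{12\pi},\qquad\rho_B[\one_{[0,2]}]\le\frac5{8\pi},
\]
and these bounds also hold for $B=0$. Proposition \ref{prop:slice} and \eqref{eq:midpoint} give
\[
N(H_B^\Omega,1)\le\frac{|\Omega|}\pi\cdot\frac{\sqrt3}2\Big(\frac2{9\pi}-\frac\varepsilon{24\pi}\Big)
=\frac2{\sqrt3}\Big(1-\frac{3\varepsilon}{16}\Big)\frac{|\Omega|}{6\pi^2}.
\]
This proves part (a), with some $\delta\le1/20$.

\subsection{Proof of part (b)}

In view of Theorem \ref{thm:sharp} and Corollary \ref{cor:riesz}, it suffices to prove \eqref{eq:rieszbound} for $\gamma>0$ and $\lambda>2B$. Put
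\[
\nu(\mu)=\frac{6\pi^2N(H_B^\Omega,\mu)}{|\Omega|\mu^{3/2}} .
\]
By Theorem \ref{thm:sharp}, $\nu(\mu)\le2/\sqrt3$ for all $\mu>0$. By part (a), $\nu(\mu)\le2/\sqrt3-\delta$ for $\mu\ge2B$. The latter bound also holds for $1.9B\le\mu\le2B$, because there \eqref{eq:strong} and \eqref{eq:quotient} give $\nu(\mu)<1.09$. In particular, it holds for all $\mu\ge0.95\lambda$.

Let $m_\gamma$ be the probability measure on $(0,1)$ with density proportional to $s^{3/2}(1-s)^{\gamma-1}$. The mean of $1-s$ with respect to $m_\gamma$ is $\gamma/(\gamma+5/2)$. Markov's inequality therefore gives $m_\gamma((0,0.95))\le8\gamma$. By \eqref{eq:riesz},
\[
\frac{\tr(H_B^\Omega-\lambda)_-^\gamma}{L^{\cl}_{\gamma,3}|\Omega|\lambda^{\gamma+3/2}}=\int_0^1\nu(s\lambda)\dd m_\gamma(s)\le\frac2{\sqrt3}-\delta(1-8\gamma).
\]
Since $R_{\gamma+1/2}\to2/\sqrt3$ as $\gamma\to0$, there is $\gamma_0\in(0,1/2]$ such that the right-hand side is at most $R_{\gamma+1/2}$ for all $0<\gamma\le\gamma_0$. This proves \eqref{eq:rieszbound}. Its optimality on every $\Omega$ is contained in Corollary \ref{cor:riesz}. \qed

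\begin{thebibliography}{99}

\bibitem{Barrett} J.~H. Barrett, A Pr\"ufer transformation for matrix differential equations, \emph{Proc. Amer. Math. Soc.} \textbf{8} (1957), 510--518.

\bibitem{Baur} M.~Baur, Exact eigenvalue counts for the disk, arXiv:2611.38739.

\bibitem{BW} M.~Baur and T.~Weidl, Eigenvalues of the magnetic Dirichlet Laplacian with constant magnetic field on disks in the strong field limit, arXiv:2402.01474.

\bibitem{Berezin} F.~A. Berezin, Covariant and contravariant symbols of operators, \emph{Math. USSR-Izv.} \textbf{6} (1972), 1117--1151.

\bibitem{ELV} L.~Erd\H{o}s, M.~Loss and V.~Vougalter, Diamagnetic behavior of sums of Dirichlet eigenvalues, \emph{Ann. Inst. Fourier} \textbf{50} (2000), 891--907.

\bibitem{FLPS} N.~Filonov, M.~Levitin, I.~Polterovich and D.~A. Sher, P\'olya's conjecture for Euclidean balls, \emph{Invent. Math.} \textbf{234} (2023), 129--169.

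\bibitem{Frank} R.~L. Frank, Remarks on eigenvalue estimates and semigroup domination, \emph{Contemp. Math.} \textbf{500} (2009), 63--86.

\bibitem{FLW} R.~L. Frank, M.~Loss and T.~Weidl, P\'olya's conjecture in the presence of a constant magnetic field, \emph{J. Eur. Math. Soc.} \textbf{11} (2009), 1365--1383.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer, Berlin, 1995.

\bibitem{LW} A.~Laptev and T.~Weidl, Sharp Lieb--Thirring inequalities in high dimensions, \emph{Acta Math.} \textbf{184} (2000), 87--111.

\bibitem{LY} P.~Li and S.-T. Yau, On the Schr\"odinger equation and the eigenvalue problem, \emph{Comm. Math. Phys.} \textbf{88} (1983), 309--318.

\bibitem{Polya} G.~P\'olya, On the eigenvalues of vibrating membranes, \emph{Proc. London Math. Soc.} (3) \textbf{11} (1961), 419--433.

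\bibitem{Reid} W.~T. Reid, A Pr\"ufer transformation for differential systems, \emph{Pacific J. Math.} \textbf{8} (1958), 575--584.

\bibitem{Speciel} R.~Speciel, Planar Dirichlet eigenvalue bounds from a trace identity, arXiv:2610.05636.

\bibitem{TW} Q.~Tang and Z.~Wang, Strict Dirichlet P\'olya inequality for simply connected planar domains, arXiv:2610.13139.

\end{thebibliography}

\end{document}
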